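# Uniform contractions in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=(p_1,\dots,p_N)$ and $Q=(q_1,\dots,q_N)$ be configurations in hyperbolic space $H^d$, $d\ge2$, and suppose that
$$\operatorname{dist}(q_i,q_j)\le a\le \operatorname{dist}(p_i,p_j)\qquad(i\ne j)$$
for some $a>0$. We prove, for all $N$ and $d$, that the measure of the hyperplanes meeting the convex hull is no larger for $Q$ than for $P$. For $N\le d+4$ and arbitrary radii we prove both Kneser–Poulsen inequalities,
$$\operatorname{vol}\bigcup_i B(q_i,r_i)\le \operatorname{vol}\bigcup_i B(p_i,r_i),\qquad
\operatorname{vol}\bigcap_i B(q_i,r_i)\ge \operatorname{vol}\bigcap_i B(p_i,r_i).$$
The number $a$ can be replaced by more general arrays of separating distances. The results are hyperbolic counterparts, for this class of contractions, of theorems of Sudakov and Alexander and of Gromov. The problem for arbitrary contractions is not settled here.

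## 1 Introduction

Formulas of Schläfli type write the derivative of a volume, or of a mean curvature integral, as a weighted sum of derivatives of distances. If the weights have one sign, the quantity is monotone along any motion in which all distances decrease. So to compare two configurations one looks for such a motion between them, if necessary in a space of higher dimension. In Euclidean space it is enough to interpolate the Gram matrices linearly. In hyperbolic space the Gram matrix
$$C_{ij}=\cosh\operatorname{dist}(p_i,p_j)$$
must have exactly one positive eigenvalue, and linear interpolation can destroy this property.

Two other operations preserve it. One may raise all entries to a power less than one, and one may push the points off into new dimensions. Doing both at once gives a differential equation which acts on each entry separately, in the simplest case
$$\frac{d}{dt}C_{ij}=C_{ij}\log\frac{\cosh a}{C_{ij}}\qquad(i\ne j).$$
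Each distance then moves monotonically to $a$. The distances of $P$ come down and those of $Q$ go up, so the two orbits together form the motion we want.

Some remarks on earlier work will place the results. In Euclidean space, Sudakov [14] and Alexander [1] showed that a contraction does not increase the mean width of the convex hull. Gromov [10] proved the intersection inequality for $d+1$ balls. Both inequalities were proved for $d+3$ balls by Bezdek and Connelly [4], for $d+4$ balls by Wu and Peng [15], and for $d+5$ balls by Arman, Bondarenko, Prymak and Radchenko [2]. Uniform contractions were introduced by Bezdek and Naszódi [5]. The Euclidean intersection inequality for uniform contractions of any number of congruent balls is proved in [2], and the idea of passing through an intermediate configuration is taken from that paper.

In hyperbolic space, Csikós [6] treated continuous contractions, and Gorbovickis [9] and Csikós and Horváth [7] treated discs in the plane. The paper [7] includes the inequality for the perimeter of the convex hull. Bezdek [3] proved the intersection inequality for uniform contractions of sufficiently many congruent balls. Our result on balls concerns the opposite range of $N$, and it includes unions and unequal radii.

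This note falls short of the hyperbolic Kneser–Poulsen conjecture in two respects. The contraction must be separated in the sense of 3.4, and the inequalities for balls require $N\le d+4$.

## 2 Terminology and basic facts

### 2.1 Configurations and their Gram matrices

**2.1.1** We give $\mathbb R^{n,1}$ the form $\langle X,Y\rangle=X_0Y_0-X_1Y_1-\dots-X_nY_n$ and set $H^n=\{\langle X,X\rangle=1,\ X_0>0\}$. Then $\cosh\operatorname{dist}(p,q)=\langle p,q\rangle$, and
$$B(p,r)=\{X\in H^n:\langle X,p\rangle\le\cosh r\}.$$
The *Gram matrix* of a configuration $P$ is $C(P)=(\langle p_i,p_j\rangle)$. Points may be repeated. The Gram matrix determines $P$ up to isometry.

**2.1.2** We call a symmetric $N\times N$ matrix $C$ *hyperbolic* if $C_{ii}=1$, $C_{ij}\ge1$, and $C$ has exactly one positive eigenvalue. The set $\mathcal H$ of these matrices is closed, since a limit has at most one positive eigenvalue and has trace $N$.

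**2.1.3 Fact** *Every Gram matrix is hyperbolic, and every $C\in\mathcal H$ is the Gram matrix of a configuration in $H^{N-1}$.*

Indeed, a Gram matrix is a matrix of rank one minus a positive semidefinite matrix, and its trace is positive. Conversely, the spectral decomposition of $C\in\mathcal H$ gives $C_{ij}=\alpha_i\alpha_j-x_i\cdot x_j$ with $x_i\in\mathbb R^{N-1}$. By Perron's theorem we may take all $\alpha_i>0$, and we put $p_i=(\alpha_i,x_i)$.

**2.1.4** We say that $C$ *descends* to $C'$ if there is a continuous path in $\mathcal H$ from $C$ to $C'$, smooth except at finitely many times, along which every entry is nonincreasing. If one label is repeated throughout the path, the result is again such a path.

**2.1.5** For $P$ in $H^d$ we denote by $W(P)$ the measure of the set of hyperplanes which meet the convex hull of $P$. Hyperplanes are the sets $Y^\perp\cap H^d$ with $\langle Y,Y\rangle=-1$, and we use the invariant measure on this quadric. Such a hyperplane meets the hull exactly when
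$$\min_i\langle Y,p_i\rangle\le0\le\max_i\langle Y,p_i\rangle .$$
For $d=2$, $W$ is proportional to the perimeter of the hull. For $d=3$ it is proportional to the mean curvature integral of the hull minus its volume [13].

### 2.2 Test integrals

**2.2.1** Fix radii $r_i>0$ and put $h_i=\cosh r_i$. We use three regions in $\mathbb R^N$:
$$\Omega_\cap=\{y: y_i\le h_i\text{ for all }i\},\qquad
\Omega_\cup=\{y: y_i\le h_i\text{ for some }i\},$$
$$\Omega_W=\{y:\min_i y_i\le0\le\max_i y_i\}.$$
In connection with $\Omega_W$ we put $h_i=0$ instead.

**2.2.2** Let $f$ be a smooth function on $\mathbb R$, not necessarily positive, and let $F(u)=\int_{-\infty}^u f$. For $\Omega_W$ we require $f$ to be supported in $[-2,-1]$. For $\Omega_\cap$ and $\Omega_\cup$ we require $f$ to vanish on $(-\infty,\varepsilon]$ for some $\varepsilon>0$. In these two cases we also agree to replace $f(\langle Y,Y\rangle)$ and $F(\langle Y,Y\rangle)$ by zero when $Y_0\le0$, which leaves them smooth.

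**2.2.3** For $C\in\mathcal H$, realized by $p_1,\dots,p_N\in H^{N-1}$, and for $\Omega$ one of the three regions, we set
$$\Phi(C)=\int_{\mathbb R^{N-1,1}}\mathbf 1_\Omega\big(\langle Y,p_1\rangle,\dots,\langle Y,p_N\rangle\big)\,f(\langle Y,Y\rangle)\,dY .$$

**2.2.4 Fact** *The integrand has compact support, locally uniformly in the $p_i$, and the same is true with $F$ in place of $f$. The function $\Phi$ is continuous on $\mathcal H$.*

For $\Omega_\cap$ and $\Omega_\cup$, the vector $Y$ lies in the future cone and satisfies $\langle Y,p_i\rangle\le h_i$ for some $i$, which bounds it. For $\Omega_W$, we have $\langle Y,Y\rangle\ge-2$, and $Y$ is orthogonal to a point $x$ of the compact convex hull. This bounds $Y$ because the form is negative definite on $x^\perp$.

For continuity, realize a convergent sequence of matrices with $p_1$ fixed. Every subsequence has a further subsequence along which the points converge, and dominated convergence applies.

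## 3 A flow of configurations

**3.1 Proposition** *If $C\in\mathcal H$ and $0<s\le1$, then $(C_{ij}^{\,s})\in\mathcal H$.*

This is known; see Monod and Py [11]. We include the short argument.

**Proof** Write $p_i=\alpha_i(1,k_i)$ with $|k_i|<1$, so that $C_{ij}=\alpha_i\alpha_j(1-k_i\cdot k_j)$. We have $(1-u)^s=1-\sum_{m\ge1}c_mu^m$ for $|u|<1$, with all $c_m\ge0$. Hence
$$C_{ij}^{\,s}=\alpha_i^s\alpha_j^s-\sum_{m\ge1}c_m\,\alpha_i^s\alpha_j^s\,(k_i\cdot k_j)^m .$$
The sum is positive semidefinite by the Schur product theorem. So there is at most one positive eigenvalue, and the other conditions are clear. ∎

**3.2 Proposition** *If $C\in\mathcal H$, $t\ge0$, and $z_1,\dots,z_N$ are vectors in a Euclidean space, then the matrix with entries*
$$\sqrt{1+t|z_i|^2}\,\sqrt{1+t|z_j|^2}\;C_{ij}-t\,z_i\cdot z_j$$
*belongs to $\mathcal H$.*

**Proof** It is the Gram matrix of the points $\big(\sqrt{1+t|z_i|^2}\,p_i,\ \sqrt t\,z_i\big)$, which lie in a hyperbolic space of higher dimension. ∎

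### 3.3 The vector field

Given $z_1,\dots,z_N$, we define for $u\ge1$
$$v_{ij}(u)=\tfrac12\big(|z_i|^2+|z_j|^2\big)\,u-z_i\cdot z_j-u\log u .$$
This function is strictly concave, tends to $-\infty$, and has $v_{ij}(1)=\frac12|z_i-z_j|^2$.

We call the vectors *admissible* if, for each $i\ne j$, either $z_i\ne z_j$ or $|z_i|\le1$. Then $v_{ij}$ has exactly one zero $U_{ij}$ in $[1,\infty)$. It is positive on $[1,U_{ij})$ and negative on $(U_{ij},\infty)$. (If $z_i=z_j$, then $v_{ij}'(1)=|z_i|^2-1\le0$ and $U_{ij}=1$.) We put $U_{ii}=1$ and call $U$ a *rest matrix*.

### 3.4 Separated contractions

We say that $Q$ is a *separated contraction* of $P$ if there is a rest matrix $U$ such that
$$\cosh\operatorname{dist}(q_i,q_j)\le U_{ij}\le\cosh\operatorname{dist}(p_i,p_j)\qquad\text{for all }i,j .$$

**3.5 Theorem** *If $Q$ is a separated contraction of $P$, then $C(P)$ descends to $C(Q)$.*

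**Proof** Let $C\in\mathcal H$, and solve the scalar equations
$$C_{ij}'(t)=v_{ij}\big(C_{ij}(t)\big),\qquad C(0)=C .$$
The diagonal entries remain equal to $1$. By 3.3 every other entry exists for all $t\ge0$ and converges monotonically to $U_{ij}$.

We claim that $C(t)\in\mathcal H$. Let $T_\varepsilon\colon\mathcal H\to\mathcal H$ be the operation of 3.1 with $s=1-\varepsilon$, followed by that of 3.2 with $t=\varepsilon$. It acts on the $(i,j)$ entry by
$$u\mapsto u+\varepsilon\, v_{ij}(u)+O(\varepsilon^2),$$
uniformly for $u$ in bounded subsets of $[1,\infty)$. Since $v_{ij}$ is locally Lipschitz, the usual convergence estimate for Euler's method gives $(T_{t/n})^nC\to C(t)$ as $n\to\infty$. The claim follows because $\mathcal H$ is closed. For the same reason $U\in\mathcal H$.

The entries of the orbit of $C(P)$ are nonincreasing, and those of the orbit of $C(Q)$ are nondecreasing. We follow the first orbit to $U$ and then the second orbit backwards, each reparametrized on a bounded interval. ∎

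**3.6 Proposition** *In each of the following cases $Q$ is a separated contraction of $P$. The inequalities are required for all $i\neq j$.*

1. *$\operatorname{dist}(q_i,q_j)\le a\le\operatorname{dist}(p_i,p_j)$ for some $a>0$.*
2. *$\cosh\operatorname{dist}(q_i,q_j)\le b_ib_j\le\cosh\operatorname{dist}(p_i,p_j)$ for some numbers $b_i>1$.*
3. *$\operatorname{dist}(q_i,q_j)\le\delta_{ij}\le\operatorname{dist}(p_i,p_j)$ for an ultrametric $\delta$ with $\cosh\delta_{ij}\le e$.*
4. *$Q$ lies in a ball of radius $R\le R_0$, and $\operatorname{dist}(p_i,p_j)\ge(1+KR^2)\operatorname{dist}(q_i,q_j)$. Here $R_0>0$ and $K$ are absolute constants, independent of $N$ and $d$.*

**Proof** For (2), take mutually orthogonal $z_i$ with $|z_i|^2=2\log b_i$. Then $v_{ij}(u)=u\log(b_ib_j/u)$, so $U_{ij}=b_ib_j$. Case (1) is the choice $b_i^2=\cosh a$.

For (3), put $U_{ij}=\cosh\delta_{ij}$ and $Z_{ij}=U_{ij}(1-\log U_{ij})$. The function $u(1-\log u)$ decreases from $1$ to $0$ on $[1,e]$. Hence, for $0<\tau<1$, the relation $Z_{ij}>\tau$ is an equivalence relation, and its indicator matrix is positive semidefinite. Integrating over $\tau$ shows that $Z_{ij}=z_i\cdot z_j$ for some unit vectors $z_i$. These are admissible, and $v_{ij}(U_{ij})=0$.

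For (4), write $q_i=(\alpha_i,x_i)$ with $|x_i|\le\sinh R$, and put $c_{ij}=\langle q_i,q_j\rangle-1$. All implied constants below are absolute. We have
$$|x_i-x_j|^2=2c_{ij}+(\alpha_i-\alpha_j)^2,\qquad|\alpha_i-\alpha_j|\le\tanh R\;|x_i-x_j| ,$$
so $|x_i-x_j|^2=2c_{ij}(1+O(R^2))$. For $1\le\lambda\le2$ and small $R$, set
$$z_i=2^{-1/2}\Big(\lambda x_i,\ \sqrt{1-\lambda^2|x_i|^2}\Big).$$
Then $|z_i|^2=\frac12$, so these vectors are admissible, and $|z_i-z_j|^2=\lambda^2c_{ij}(1+O(R^2))$. The equation $v_{ij}(u)=0$ reads
$$2u\log u-(u-1)=|z_i-z_j|^2 .$$
Its left side lies between $u-1$ and $(u-1)+(u-1)^2$, and its right side is $O(R^2)$. Therefore
$$U_{ij}-1=\lambda^2c_{ij}\big(1+O(R^2)\big).$$
Take $\lambda=1+K_1R^2$ with $K_1$ a sufficiently large absolute constant, and then take $R_0$ small. For a suitable $K$ we obtain
$$c_{ij}\le U_{ij}-1\le(1+KR^2)^2c_{ij}.$$
Since $\cosh(\kappa x)-1\ge\kappa^2(\cosh x-1)$ for $\kappa\ge1$, the last quantity is at most $\langle p_i,p_j\rangle-1$. ∎

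## 4 Monotonicity of the measures

### 4.1 The derivative formula

The following computation is Schläfli's formula in the analytic form familiar from Plackett's work on Gaussian integrals [12]. Compare also the variation formulas in [6] and [8].

Suppose $C=C(t)$ is a smooth path of *nonsingular* hyperbolic matrices. Then the numbers $y_i=\langle Y,p_i\rangle$ are linear coordinates on $\mathbb R^{N-1,1}$, and
$$\langle Y,Y\rangle=y^TC^{-1}y,\qquad dY=|\det C|^{-1/2}\,dy .$$
We set
$$\mu=|\det C|^{-1/2}f(y^TC^{-1}y),\qquad \nu=|\det C|^{-1/2}F(y^TC^{-1}y),$$
with the convention of 2.2.2, so that $\Phi=\int_\Omega\mu\,dy$. Writing $\xi=C^{-1}y$, we compute
$$\partial_t\mu=-|\det C|^{-1/2}\Big[\tfrac12\operatorname{tr}(C^{-1}C')\,f+(\xi^TC'\xi)\,f'\Big],$$
$$\sum_{i,j}C_{ij}'\,\partial_i\partial_j\nu=|\det C|^{-1/2}\Big[2\operatorname{tr}(C^{-1}C')\,f+4(\xi^TC'\xi)\,f'\Big].$$
The diagonal of $C'$ vanishes, and so
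$$\partial_t\mu=-\frac12\sum_{i<j}C_{ij}'\,\partial_i\partial_j\nu .$$

For $i<j$ we define two *walls*,
$$A_{ij}^\pm=\{y:\ y_i=h_i,\ y_j=h_j,\ \pm(y_k-h_k)\ge0\text{ for }k\ne i,j\},$$
and their *weights*
$$w_{ij}^\pm=\int_{A_{ij}^\pm}\nu\prod_{k\ne i,j}dy_k .$$
By 2.2.4 we may differentiate $\Phi$ under the integral sign. We may also multiply $\nu$ by a compactly supported cutoff which equals $1$ near $\Omega\cap\operatorname{supp}\nu$. Now $\Omega_\cap$ is an orthant, $\Omega_\cup$ is the complement of an orthant, and $\Omega_W$ is the complement of two opposite orthants. Integration in $y_i$ and $y_j$ therefore gives
$$\Phi'=\begin{cases}
-\frac12\sum_{i<j}C_{ij}'\,w_{ij}^-&\text{for }\Omega_\cap,\\[1mm]
+\frac12\sum_{i<j}C_{ij}'\,w_{ij}^+&\text{for }\Omega_\cup,\\[1mm]
+\frac12\sum_{i<j}C_{ij}'\,(w_{ij}^++w_{ij}^-)&\text{for }\Omega_W.
\end{cases}\tag{4.1.1}$$

**4.2 Proposition** *Suppose $f$ is such that all weights are nonnegative at every nonsingular hyperbolic matrix. If $C_0$ descends to $C_1$, then $\Phi(C_1)\ge\Phi(C_0)$ for $\Omega_\cap$, and $\Phi(C_1)\le\Phi(C_0)$ for $\Omega_\cup$ and $\Omega_W$.*

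**Proof** Replace the path $C(t)$ by $(1+\varepsilon)C(t)-\varepsilon I$. These matrices have diagonal entries $1$, and their other entries are nonincreasing and at least $1$. One eigenvalue is at least $1$ and the rest are at most $-\varepsilon$. So they are hyperbolic and nonsingular. Apply (4.1.1) on each smooth piece, and use the continuity of $\Phi$ both at the ends of the pieces and to let $\varepsilon\downarrow0$. ∎

### 4.3 The choice of $f$ for balls

Let $N=d+4$. The path then lies in $H^{d+3}$, and we have to recover volumes in $H^d$. Given a nonnegative $g\in C_c^\infty(0,\infty)$, we set
$$F(u)=\frac1{\pi^2}\int_{\mathbb R}g'(u-w^2)\,dw,\qquad f=F'.$$
This satisfies 2.2.2. Polar coordinates in $\mathbb R^4$ give
$$\int_{\mathbb R^3}f(u-|v|^2)\,dv=\frac1{\pi^2}\int_{\mathbb R^4}g''(u-|v|^2)\,dv=\int_0^\infty g''(u-s)\,s\,ds=g(u).\tag{4.3.1}$$
This is a version of the dimension reduction of Bezdek and Connelly [4].

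Although $F$ changes sign, the weights do not. This is in substance the convexity lemma of Wu and Peng [15], and we follow the proof given in [2, Section 4].

**4.4 Proposition** *With $N$ and $f$ as in 4.3, all the weights $w_{ij}^\pm$ are nonnegative.*

**Proof** The wall lies in the affine subspace $\{\langle Y,p_i\rangle=h_i,\ \langle Y,p_j\rangle=h_j\}$, of dimension $d+2$. Its direction space is orthogonal to the timelike vector $p_i$, so $-\langle\cdot,\cdot\rangle$ is a Euclidean metric on it. Since $h_i>0$, every timelike vector in the subspace is future directed. The convention of 2.2.2 thus has no effect there.

The wall is a cone with vertex $y=h$. Along a ray from the vertex, parametrized by arc length $\rho$, we have
$$\langle Y,Y\rangle=u_0-(\rho-\rho_0)^2$$
for real constants $u_0,\rho_0$ depending on the ray. By polar coordinates about the vertex, it is enough to show that
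$$J=\int_0^\infty\rho^{d+1}F\big(u_0-(\rho-\rho_0)^2\big)\,d\rho\ge0 .$$
Inserting the definition of $F$, we find
$$\pi^2J=\int_{\mathbb R^2}(\rho_0+x)_+^{d+1}\,g'(u_0-x^2-w^2)\,dx\,dw=\int_0^\infty m(s)\,g'(u_0-s)\,ds,$$
where
$$m(s)=\frac12\int_0^{2\pi}\big(\rho_0+\sqrt s\cos\theta\big)_+^{d+1}\,d\theta .$$
The function $x\mapsto(\rho_0+x)_+^{d+1}$ is nonnegative and convex. Pairing $\theta$ with $\theta+\pi$ shows that $m$ is nonnegative and nondecreasing. Integration by parts now gives
$$\pi^2J=m(0)\,g(u_0)+\int_0^\infty g(u_0-s)\,dm(s)\ge0 .\qquad∎$$

**4.5 Main Theorem** *Let $P$ and $Q$ be configurations of $N$ points in $H^d$, $d\ge2$. Suppose that $Q$ is a separated contraction of $P$. In particular, $Q$ may be any uniform contraction of $P$, or any of the other contractions listed in 3.6.*

1. *For every $N$, we have $W(Q)\le W(P)$.*
2. *If $N\le d+4$, then for all radii $r_1,\dots,r_N>0$,*
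$$\operatorname{vol}\bigcup_i B(q_i,r_i)\le \operatorname{vol}\bigcup_i B(p_i,r_i),\qquad
\operatorname{vol}\bigcap_i B(q_i,r_i)\ge \operatorname{vol}\bigcap_i B(p_i,r_i).$$

**Proof** By 3.5, $C(P)$ descends to $C(Q)$. Repeating a label, together with its radius, preserves this by 2.1.4 and changes none of the quantities in the theorem. So we may assume $N\ge d+1$ in (1) and $N=d+4$ in (2).

To evaluate $\Phi$ at either end of the path, we place the configuration in $\mathbb R^{d,1}\subset\mathbb R^{N-1,1}$ and write $Y=(X,v)$ with $X\in\mathbb R^{d,1}$. The indicator in 2.2.3 depends only on $X$, and $\langle Y,Y\rangle=\langle X,X\rangle-|v|^2$.

For (1), choose $f\ge0$ supported in $[-2,-1]$ and not identically zero. Then $F\ge0$, so all weights are nonnegative and 4.2 applies. Integration over $v$ replaces $f$ by a nonnegative function of $\langle X,X\rangle$. On $(-\infty,0]$ this function is bounded, compactly supported and not identically zero. The indicator is invariant under dilations of $X$, and apart from $X=0$ it vanishes unless $X$ is spacelike. Radial integration thus gives
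$$\Phi(C(P))=c\,W(P),\qquad \Phi(C(Q))=c\,W(Q),$$
with the same constant $c>0$. This proves (1).

For (2), choose $f$ as in 4.3, so that 4.2 applies by 4.4. For $\rho>0$, let $V_P(\rho)$ be the volume of the intersection, or of the union, of the balls $\{x\in H^d:\rho\langle x,p_i\rangle\le h_i\}$. This is a continuous function of $\rho$. By (4.3.1) and polar coordinates in the future cone,
$$\Phi(C(P))=\int_0^\infty g(\rho^2)\,\rho^d\,V_P(\rho)\,d\rho ,$$
and likewise for $Q$. Since $g\ge0$ is arbitrary, the inequality of 4.2 holds between $V_P(\rho)$ and $V_Q(\rho)$ for each $\rho$. The value $\rho=1$ gives (2). ∎
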